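# The higher monoidal centre as a finite limit

Claude

*Autonomous unpublished manuscript*

**Abstract**

Street obtained the centre of a monoidal object $A$ in a braided monoidal bicategory as a finite limit of $A$, $[A,A]$ and $[A\otimes A,A]$. We prove that an $E_k$-algebra $A$ in a finitely complete $E_{k+1}$-monoidal $n$-category has a centre as soon as the single internal hom $[A^{\otimes q},A]$ exists, where $q=\max(0,n-k+1)$. Strong monoidal functors that preserve finite limits and this hom preserve the centre. For all $1\le k\le n$, the exponent is best possible in both statements. For $n=\infty$, finite limits and closedness do not suffice.

## 1. Introduction

How much must an ambient category provide before its algebras have centres? Street [St] showed that, for monoidal objects in a braided monoidal bicategory, closedness and finite limits are enough. His construction was carried to duoidal categories by Batanin and Markl [BM]. Full centres, which need no braiding, were introduced by Davydov [Da] and lifted to bicategories by Nikolić and Street [NS]. Xu [Xu] has recently proved Morita invariance of the two-dimensional centres.

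The closest work in higher dimensions is Lurie's [HA, §5.3.1]; see also [Fr] and [GTZ]. Lurie constructs centres of $E_k$-algebras in presentable ∞-categories, and more generally whenever a hom object between operadic modules exists. We replace these hypotheses by finite ones of Street's kind, in every dimension and for every $k$, and we determine exactly which internal hom is needed. The positive results are Theorem 3.4 and Corollary 3.5. They allow non-invertible higher cells and cover centralizers and full centres. Street's setting is $n=2$, $k=1$. Section 4 shows that the results are sharp.

The proof of Proposition 2.1 adapts Lurie's module-theoretic argument. The trees that arise on iterating it are those of Batanin [Bat], and their role in indexing $E_k$-homology [LR] and configuration spaces [AH] is well known. Barkan [Bar] and Liu [Li] bound the arities needed for a different purpose, that of specifying an $E_k$-structure.

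## 2. The centre of an $E_k$-algebra

We use ∞-categories as in [HTT] and [HA], enlarging the universe when necessary; non-invertible higher cells enter at Corollary 3.5. Mapping spaces are written $\mathcal M(U,B)$. An object $B$ is *$(n-1)$-truncated* when all the spaces $\mathcal M(U,B)$ are so.

For $k\ge0$, a *$k$-action* $(\mathcal N,\mathcal M)$ consists of a monoid $\mathcal N$ and a left $\mathcal N$-module $\mathcal M$ in the cartesian monoidal ∞-category of $E_k$-monoidal ∞-categories and strong monoidal functors. The action is written $U\cdot C$ and all units are written $I$. An object of $\mathcal N$ representing $U\mapsto\mathcal M(U\cdot C,B)$ is denoted by $[C,B]$.

The additivity theorem $E_k\otimes E_1\simeq E_{k+1}$ [HA, 5.1.2.2] shows that $\mathcal N$ is the same thing as an $E_{k+1}$-monoidal ∞-category. The principal example of a $k$-action is such an ∞-category acting on itself.

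Forming the ∞-category $\mathrm{Alg}_k$ of $E_k$-algebras preserves products, so $\mathrm{Alg}_k\mathcal N$ is monoidal and acts on $\mathrm{Alg}_k\mathcal M$. Its unit is initial and its monoids are the $E_{k+1}$-algebras. For $f:A\to B$ in $\mathrm{Alg}_k\mathcal M$ and $X$ in $\mathrm{Alg}_k\mathcal N$, let $\mathrm{Cen}(X,f)$ be the fibre over $f$ of the map

$$\mathrm{Alg}_k\mathcal M(X\cdot A,B)\longrightarrow \mathrm{Alg}_k\mathcal M(A,B)$$

induced by $I\to X$. Following Lurie, a representing object $\mathcal Zf$ for $\mathrm{Cen}(-,f)$ is called the *centralizer* of $f$. The *centre* of $A$ is $\mathcal ZA=\mathcal Z1_A$. By [HA, 5.3.1.8], the centre is canonically a monoid acting on $A$, and any monoid whose action on $A$ exhibits it as a centralizer of $1_A$ is equivalent to this monoid. In particular, *the centre is an $E_{k+1}$-algebra*.

Call a $k$-action *presentable* when $\mathcal N$ and $\mathcal M$ are presentable and the tensor products and the action preserve colimits in each variable. For $k\geq1$, a $k$-action gives two $(k-1)$-actions. One is $(\mathcal N,\mathcal M)$ with the $k$-th tensor product forgotten, and the other is $\mathcal M$ acting on itself by the $k$-th tensor product. We write $\mathcal Z^{\mathcal N}$ and $\mathcal Z^{\mathcal M}$ for their centralizers, and $\langle C,B\rangle$ for the homs of the second.

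**Proposition 2.1** *For a presentable $k$-action, every $f:A\to B$ has a centralizer. If $k=0$, its underlying object is $[A,B]$. If $k\ge1$, its underlying $E_{k-1}$-algebra is the limit of a cosimplicial object with $p$-th term $\mathcal Z^{\mathcal N}f_p$, where $f_p$ is the composite $A^{\otimes p}\to A\to B$.*

**Proof** An $E_0$-algebra is an object under $I$, so for $k=0$ the centralizer is $[A,B]$ pointed by $f$. Let $k\ge1$ and use induction. Put $\mathcal X=\mathrm{Alg}_{k-1}\mathcal N$ and $\mathcal Y=\mathrm{Alg}_{k-1}\mathcal M$. These monoidal ∞-categories have limits and geometric realizations, formed on underlying objects. The tensor products and the action therefore preserve realizations.

Regard $A$ as a monoid in $\mathcal Y$. The ∞-category $\mathcal B$ of $A$-bimodules in $\mathcal Y$ is monoidal with unit $A$, and its monoids are the monoids of $\mathcal Y$ under $A$. This is natural for strong monoidal functors that preserve realizations [HA, §§3.4.1, 4.4]. The action $\mathcal X\times\mathcal Y\to\mathcal Y$ is such a functor and takes $(I,A)$ to $A$. Hence $X\mapsto X\cdot A$ is a strong monoidal functor $\mathcal X\to\mathcal B$. As $I$ is initial in $\mathcal X$, it lifts to a strong monoidal functor

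$$L:\mathcal X\longrightarrow\mathcal B_{A/}.$$

Passing to objects under the unit does not change the monoids. So $L$ induces on monoids the functor $X\mapsto (A\to X\cdot A)$ from $\mathrm{Alg}_k\mathcal N$ to $(\mathrm{Alg}_k\mathcal M)_{A/}$, for which we seek a right adjoint. An adjunction with strong monoidal left adjoint lifts to monoids [HA, §7.3.2]. It therefore suffices to find the right adjoint of $L$.

Take $g:A\to E$ in $\mathcal B$. The bimodule $A$ is the realization of its bar resolution, whose terms are the free bimodules $A\otimes A^{\otimes p}\otimes A$. Since the action is strong monoidal,

$$X\cdot(A\otimes A^{\otimes p}\otimes A)\simeq A\otimes(X\cdot A^{\otimes p})\otimes A$$

is free on $X\cdot A^{\otimes p}$. Thus $\mathcal B(X\cdot A,E)\simeq\lim_p\mathcal Y(X\cdot A^{\otimes p},E)$ naturally in $X$. Restricting along $I\to X$ and taking fibres over $g$ gives

$$\mathcal B_{A/}(LX,g)\simeq\lim_{p}\mathrm{Cen}(X,g_p)\simeq\lim_p\mathcal X(X,\mathcal Z^{\mathcal N}g_p).$$

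By the Yoneda lemma, the $\mathcal Z^{\mathcal N}g_p$ form a cosimplicial object of $\mathcal X$. Its limit is the value of the right adjoint at $g$. **Q.E.D.**

**Proposition 2.2** *Take a presentable $k$-action with $k\ge1$, and let $R:\mathcal M\to\mathcal N$ be right adjoint to $U\mapsto U\cdot I$.*

(a) *We have $[C,B]\simeq R\langle C,B\rangle$, and $\mathcal Z^{\mathcal N}g\simeq R\mathcal Z^{\mathcal M}g$ for every morphism $g$ of $\mathrm{Alg}_{k-1}\mathcal M$.*

(b) *We have $\mathcal Z^{\mathcal M}(I\to B)\simeq B$. If $g:C\otimes D\to B$ in $\mathrm{Alg}_{k-1}\mathcal M$ restricts to $h:D\to B$ and corresponds to $\hat g:C\to\mathcal Z^{\mathcal M}h$, then $\mathcal Z^{\mathcal M}g\simeq\mathcal Z^{\mathcal M}\hat g$.*

**Proof** The functor $U\mapsto U\cdot I$ is strong $E_k$-monoidal, so the adjunction lifts to algebras. Part (a) now follows from $U\cdot C\simeq(U\cdot I)\otimes C$.

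The first assertion of (b) holds because $I$ is initial. For the second, $\mathrm{Cen}(X,g)$ is the fibre of $\mathrm{Cen}(X\otimes C,h)\to\mathrm{Cen}(C,h)$ over $g$. By the universal property of $\mathcal Z^{\mathcal M}h$, this fibre is $\mathrm{Cen}(X,\hat g)$. **Q.E.D.**

For an arbitrary $k$-action, Day convolution gives a presentable $k$-action on presheaves, and the Yoneda embeddings $y$ form a morphism of $k$-actions [HA, §4.8.1]. We define the presheaf $\mathcal{CP}(-,f)$ of *centre pieces* to be the underlying presheaf of $\mathcal Z(yf)$. If it is representable then, since $y$ is fully faithful and strong monoidal, the representing object is an $E_k$-algebra and is the centralizer of $f$.

For $k=1$, Proposition 2.1 gives

$$\mathcal{CP}(U,1_A)\simeq\lim_p\mathcal M(U\cdot A^{\otimes p},A),$$

with the Hochschild cofaces. This is the descent description of centre pieces in [St].

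## 3. Existence

In this section $n,k\ge1$, except where $k=0$ starts an induction, and

$$q=\max(0,\,n-k+1).$$

For an object $W$ of a complete ∞-category and $d\ge0$, let $\delta_dW:W\to W^{S^{d-1}}$ be the diagonal, where $S^{-1}$ is empty. We say a morphism is *built from* a family of pairs $(d_i,W_i)$ when, for some well-ordering of the indices, it is the composite of a tower that is continuous at limit ordinals and whose $i$-th step is a pullback of $\delta_{d_i}W_i$. An object is built from the family when its morphism to the terminal object is.

Such towers can be pulled back and concatenated. A limit-preserving functor $G$ takes an object built from the $(d_i,W_i)$ to one built from the $(d_i,GW_i)$.

**Lemma 3.1** (a) *The limit of a cosimplicial object with terms $W_p$ is built from the pairs $(p,W_p)$, $p\geq 0$.*

(b) *If $Y$ is built from the $(d_i,W_i)$, and each $W_i$ is built from pairs $(e_{ij},W_{ij})$, then $Y$ is built from the $(d_i+e_{ij},W_{ij})$.*

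(c) *Suppose $Y$ is built from the $(d_i,W_i)$, all $W_i$ are $(n-1)$-truncated, and $d_i\le n$ for only finitely many $i$. Then $Y$ is in the closure under finite limits of the $W_i$ with $d_i\le n$.*

(d) *A retract of an $(n-1)$-truncated object $W$ is in the closure of $W$ under finite limits.*

**Proof** (a) The limit may be taken over the injective maps of $\Delta$ [HTT, 6.5.3.7]. Filter that category by the full subcategories on $[0],\dots,[p]$. The $p$-th stage attaches a right cone with vertex $[p]$ along the poset of non-empty proper subsets of $[p]$. This poset has the homotopy type of $S^{p-1}$, so the effect on limits is a pullback of $\delta_pW_p$.

(b) For $g:V\to V'$, write $\delta_dg$ for the induced morphism

$$V\longrightarrow V^{S^{d-1}}\times_{V'^{S^{d-1}}}V'.$$

When $V'$ is terminal this is $\delta_dV$. If $g$ is a pullback of $h$, then $\delta_dg$ is a pullback of $\delta_dh$. If $g$ is the composite of a tower $(V_\alpha)$, then $\delta_dg$ is the composite of the tower $V^{S^{d-1}}\times_{V_\alpha^{S^{d-1}}}V_\alpha$, whose steps are pullbacks of the $\delta_d(V_{\alpha+1}\to V_\alpha)$. Finally, $\delta_d(\delta_eW)\simeq\delta_{d+e}W$, because the join of $S^{d-1}$ and $S^{e-1}$ is $S^{d+e-1}$. So $\delta_{d_i}W_i$ is built from the $(d_i+e_{ij},W_{ij})$. Pull these towers back and concatenate them.

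(c) For $d>n$ the sphere $S^{d-1}$ is $(n-1)$-connected, so $\delta_dW$ is invertible for $(n-1)$-truncated $W$. Only finitely many steps of the tower remain, and each $W^{S^{d-1}}$ is a finite limit of copies of $W$.

(d) The retract is the limit of a diagram with value $W$ on the nerve of the monoid $\{1,e\}$ with $e^2=e$ [HTT, §4.4.5]. This nerve has one non-degenerate simplex in each dimension. Its skeleta therefore build the retract from the pairs $(d,W)$, $d\ge0$, and (c) applies. **Q.E.D.**

There is one *$0$-tree* $T$, for which we put $d(T)=0$ and $a(T)=1$. A *$k$-tree* is a finite, possibly empty, list $T=(T_1,\dots,T_p)$ of $(k-1)$-trees, and we put

$$d(T)=p+\sum_i d(T_i),\qquad a(T)=\sum_i a(T_i).$$

So a $k$-tree is a planar rooted tree of height at most $k$, with $d(T)$ edges and with $a(T)$ vertices at height exactly $k$.

**Proposition 3.2** *For a presentable $k$-action, the underlying object of the centralizer of $f:A\to B$ is built from the pairs*

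$$\big(d(T),\,[A^{\otimes a(T)},B]\big),$$

*one for each $k$-tree $T$.*

**Proof** The case $k=0$ is in Proposition 2.1. Assume the result for all presentable $(k-1)$-actions. We claim that, for any morphism $g:A^{\otimes p}\to B$ of $E_{k-1}$-algebras, the object $\mathcal Z^{\mathcal M}g$ is built from the pairs

$$\Big(\sum_i d(T_i),\ \big\langle A^{\otimes\sum_i a(T_i)},B\big\rangle\Big),$$

one for each list of $p$ many $(k-1)$-trees $T_i$.

For $p=0$ the centralizer is $B$, as required. For $p>0$, Proposition 2.2(b) identifies it with the centralizer of a morphism $A\to\mathcal Z^{\mathcal M}h$, where $h:A^{\otimes(p-1)}\to B$. By the induction on $k$, it is built from the pairs $(d(T_1),\langle A^{\otimes a(T_1)},\mathcal Z^{\mathcal M}h\rangle)$. By induction on $p$, the claim holds for $h$. The functor $\langle C,-\rangle$ preserves limits and $\langle C,\langle D,B\rangle\rangle\simeq\langle C\otimes D,B\rangle$, so Lemma 3.1(b) proves the claim for $g$.

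Now apply $R$. Proposition 2.2(a) shows that $\mathcal Z^{\mathcal N}f_p$ is built from the same pairs with square brackets in place of angle brackets. Proposition 2.1 and Lemma 3.1(a),(b) complete the proof. **Q.E.D.**

**Proposition 3.3** *In the situation of Proposition 3.2, if $B$ is $(n-1)$-truncated then $\mathcal Zf$ is in the closure of the single object $[A^{\otimes q},B]$ under finite limits.*

**Proof** All the objects $[A^{\otimes p},B]$ are $(n-1)$-truncated, and only finitely many trees have at most $n$ edges. A $k$-tree with $a(T)\ge1$ has $a(T)$ edges at the top level and at least one at each lower level. Thus

$$d(T)\ge a(T)+k-1 .$$

So $d(T)\le n$ implies $a(T)\le q$. By Lemma 3.1(c), only the $[A^{\otimes p},B]$ with $p\le q$ are needed.

A morphism $\varphi:U\cdot A^{\otimes p}\to B$ gives the composite

$$U\cdot A^{\otimes(p+1)}\simeq(U\cdot A^{\otimes p})\otimes A\xrightarrow{\ \varphi\otimes f\ }B\otimes B\longrightarrow B,$$

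from which $\varphi$ is recovered by restriction along the unit of the last factor. Both operations are natural in $U$. Hence $[A^{\otimes p},B]$ is a retract of $[A^{\otimes(p+1)},B]$, and Lemma 3.1(d) applies. **Q.E.D.**

**Theorem 3.4** *Let $(\mathcal N,\mathcal M)$ be a $k$-action with $\mathcal N$ finitely complete. Let $f:A\to B$ be a morphism of $E_k$-algebras in $\mathcal M$ such that $B$ is $(n-1)$-truncated and $[A^{\otimes q},B]$ exists.*

(a) *The presheaf $\mathcal{CP}(-,f)$ is represented by an object in the closure of $[A^{\otimes q},B]$ under finite limits. In particular, $\mathcal Zf$ exists.*

(b) *Let $F:(\mathcal N,\mathcal M)\to(\mathcal N',\mathcal M')$ be a morphism of $k$-actions, with $\mathcal N'$ finitely complete and $FB$ $(n-1)$-truncated. If $F$ preserves finite limits in $\mathcal N$ and the hom $[A^{\otimes q},B]$, then $F\mathcal Zf$ is the centralizer of $Ff$. When $f=1_A$, we have $F\mathcal ZA\simeq\mathcal ZFA$ as $E_{k+1}$-algebras.*

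**Proof** (a) The presheaf $yB$ is $(n-1)$-truncated, and $[yA^{\otimes q},yB]$ is the representable presheaf $U\mapsto\mathcal M(U\cdot A^{\otimes q},B)$. Representables on $\mathcal N$ are closed under finite limits, so Proposition 3.3 applies.

(b) Let $\mathcal N^{\downarrow}$ be the comma ∞-category of triples $(U,U',FU\to U')$, and define $\mathcal M^{\downarrow}$ likewise. They form a $k$-action componentwise. Finite limits in $\mathcal N^\downarrow$ are also componentwise. The fully faithful functors $s:U\mapsto(U,FU,1)$ form a morphism of $k$-actions, and $s\mathcal N$ is closed under finite limits because $F$ preserves them.

The space of morphisms from $(C,C',FC\to C')$ to $sB$ is

$$\mathcal M(C,B)\times_{\mathcal M'(FC,FB)}\mathcal M'(C',FB).$$

Hence $sB$ is $(n-1)$-truncated. Comparing this formula with its analogue in $\mathcal N^\downarrow$, and using that $F$ preserves the hom, we see that $s[A^{\otimes q},B]$ is $[sA^{\otimes q},sB]$. By (a), the centralizer $\mathcal Z(sf)=(Z,Z',z)$ exists and $z:FZ\to Z'$ is invertible.

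Testing the universal property on the algebras $sX$ shows that $Z$ is the centralizer of $f$. Testing it on the algebras $(I,X',I\to X')$, with $X'$ in $\mathrm{Alg}_k\mathcal N'$, shows that $Z'$ is the centralizer of $Ff$. The universal morphism in $\mathcal M^\downarrow$ is a commutative square identifying $F(Z\cdot A\to B)$, through $z$, with $Z'\cdot FA\to FB$. This proves the first assertion. For $f=1_A$, the monoid $F\mathcal ZA$ acts on $FA$ by a universal morphism, so [HA, 5.3.1.8] gives the second. **Q.E.D.**

There are only countably many trees. So Proposition 3.2 also shows that $\mathcal{CP}(-,f)$ is representable, without any truncation, when $\mathcal N$ has countable limits and all the $[A^{\otimes p},B]$ exist.

We now admit non-invertible higher cells. Let $\mathcal V$ be the ∞-category of weak $(n-1)$-categories. It is presentable and cartesian closed, and all its objects are $(n-1)$-truncated. An *$n$-category* is a $\mathcal V$-enriched ∞-category [GH]. For $n$-categories we understand $k$-actions, homs and finite (conical) limits in the enriched sense.

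By [Hi], the $\mathcal V$-valued presheaves on a $k$-action of $n$-categories form a presentable $k$-action, and the enriched Yoneda embeddings are fully faithful and strong monoidal. The underlying presheaf of $\mathcal Z(yf)$ now provides an $(n-1)$-category $\mathcal{CP}(U,f)$ of centre pieces for each $U$.

**Corollary 3.5** *Let $A$ be an $E_k$-algebra in a finitely complete $E_{k+1}$-monoidal $n$-category $\mathcal M$, and suppose $[A^{\otimes q},A]$ exists. Then $A$ has a centre $\mathcal ZA$, which is an $E_{k+1}$-algebra, and there is a natural equivalence of $(n-1)$-categories*

$$\mathcal M(U,\mathcal ZA)\simeq\mathcal{CP}(U,1_A).$$

*The centre is preserved by every strong $E_{k+1}$-monoidal functor between finitely complete $n$-categories that preserves finite limits and $[A^{\otimes q},A]$. The corresponding statements hold for centralizers and for $k$-actions.*

**Proof** All $\mathcal V$-valued presheaves are $(n-1)$-truncated, since the evaluation functors preserve limits and are jointly conservative. By the enriched Yoneda lemma, $[yC,yB]$ is the presheaf $U\mapsto\mathcal M(U\cdot C,B)$. The representables are closed under finite limits. Proposition 3.3 therefore shows that the presheaf of centre pieces is representable. Its representing object is also the centralizer in the underlying ∞-category, so Theorem 3.4(b) gives preservation. **Q.E.D.**

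Braided monoidal bicategories are the $E_2$-monoidal $2$-categories [Ste]. For them, the three $1$-trees with at most two edges contribute Street's objects $A$, $[A,A]$ and $[A\otimes A,A]$. For $n=3$ and $k=1,2,3$ we get $q=3,2,1$, which are the numbers of variables in the axioms for central objects in [BN] and [Cr].

If $\mathcal M$ is merely an $E_k$-monoidal ∞-category, we can take $\mathcal N$ to be its centre as an $E_k$-algebra in ∞-categories. Then $\mathcal ZA$ is the higher analogue of the full centre. Theorem 3.4 provides it for every truncated $A$ when $\mathcal M$ is closed, $\mathcal N$ is finitely complete, and $\mathcal N\to\mathcal M$ has a right adjoint.

## 4. Non-existence

The exponent cannot be lowered, even when the ambient category is symmetric and its higher cells are invertible.

**Theorem 4.1** *Let $1\le k\le n$ and $q=n-k+1$. There are full inclusions $\mathcal L\subset\mathcal M\subset\mathcal G_n$ of symmetric monoidal $(n,1)$-categories, and an $E_k$-algebra $A$ in $\mathcal L$, with the following properties.*

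(a) *$\mathcal M$ is finitely complete and has the homs $[A^{\otimes p},A]$ for all $p<q$, but $A$ has no centre in $\mathcal M$.*

(b) *$\mathcal L$ and $\mathcal G_n$ are closed and presentable. The inclusion $\mathcal L\to\mathcal G_n$ preserves all limits, all colimits, and the homs $[A^{\otimes p},A]$ for all $p<q$, but not the centre of $A$.*

Let $\mathcal D$ be the derived ∞-category of $\mathbb Z$, graded homologically, and put $J=\{1,\dots,q\}$. Let $\mathcal G$ consist of the families $(X_S)$ of objects of $\mathcal D$ indexed by the subsets $S$ of $\{0\}\cup J$, which we call *weights*. It is closed symmetric monoidal with

$$(X\otimes Y)_S=\bigoplus_{S=S'\sqcup S''}X_{S'}\otimes Y_{S''},\qquad [X,Y]_S=\prod_{S'\cap S=\emptyset}\mathrm{RHom}(X_{S'},Y_{S\sqcup S'}).$$

We abbreviate $X_{\{0\}}$ to $X_0$, and write $U(0)$ for an object $U$ of $\mathcal D$ placed in weight $\{0\}$. Since $U(0)\otimes U(0)=0$, the free $E_k$-algebra on $U(0)$ is $P_U=I\oplus U(0)$. For an $E_k$-algebra $A$ in $\mathcal G$, put $K_A=(\mathcal ZA)_0$. Then, naturally in $U$,

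$$\mathrm{Cen}(P_U,1_A)\simeq\mathcal D(U,K_A).\tag{1}$$

For a commutative algebra $A$, write $A^{\otimes Y}$ for its copower by a space $Y$ in commutative algebras. We use the known description of the $E_k$-centre of a commutative algebra in a stable presentably symmetric monoidal ∞-category: morphisms $V\to\mathcal ZA$ correspond naturally to $A$-module morphisms $V\otimes A^{\otimes S^k}\to A$. This follows from [HA, 5.3.1.30] and the identification of $E_k$-modules over $A$ with modules over $A^{\otimes S^{k-1}}$; see [Fr, §3], [BFN, §5] and [GTZ]. For augmented $A$, we write $\Sigma^kA=I\otimes_AA^{\otimes S^k}$ for the $k$-fold suspension in augmented commutative algebras.

**Lemma 4.2** *Let $A=A'\oplus W$ be the square-zero extension of an augmented commutative algebra $A'$ in $\mathcal G$ by an object $W$ on which $A'$ acts through the augmentation. Suppose $A'$ vanishes in the weights containing $0$ and $W$ vanishes in the other weights. Then $K_A\simeq[\Sigma^kA',W]_0$.*

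**Proof** The $A$-module $U(0)\otimes A^{\otimes S^k}$ and the terms of its bar resolution are concentrated in weights containing $0$. Its space of module morphisms to $A/W=A'$ is therefore contractible, so its module morphisms to $A$ are the same as those to $W$. Since $A$ acts on $W$ through $I$, these are the morphisms $U(0)\otimes\Sigma^kA\to W$ in $\mathcal G$. Finally, $\Sigma^kA\to\Sigma^kA'$ is invertible in the weights not containing $0$, and only those weights survive tensoring with $U(0)$. **Q.E.D.**

Call an object of $\mathcal D$ *rational* when every prime acts invertibly on it.

**Lemma 4.3** *There is an $E_k$-algebra $A$ in $\mathcal G$, with homology in degrees $0,\dots,n-1$, such that:*

(i) *$[A^{\otimes p},A]_0$ is rational for $0\le p<q$;*

(ii) *for some abelian group $H$ with elements of every prime order,*

$$\pi_0\mathcal D(U,K_A)\cong\mathrm{Hom}(U\otimes H,\mathbb Q/\mathbb Z)$$

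*naturally in torsion-free abelian groups $U$.*

**Proof** *The case $q\ge2$.* Let $A'$ be the subring of $\mathbb Q[x_1,\dots,x_q]/(x_1^2,\dots,x_q^2)$ in which the constant and linear coefficients are integers, and give $x_i$ weight $\{i\}$. Let $W$ be $(\mathbb Q/\mathbb Z)[n-1]$ in weight $\{0\}\cup J$. Put $A=A'\oplus W$. Then

$$[A^{\otimes p},A]_0=\mathrm{RHom}\big((A'^{\otimes p})_J,\ (\mathbb Q/\mathbb Z)[n-1]\big).$$

For $p<q$, each summand of $(A'^{\otimes p})_J$ has a tensor factor $A'_S=\mathbb Q$ with $|S|\ge2$. This proves (i).

By Lemma 4.2, we have $K_A\simeq\mathrm{RHom}(C,(\mathbb Q/\mathbb Z)[n-1])$, where $C=(\Sigma^kA')_J$. Since $\mathbb Q/\mathbb Z$ is injective, the formula in (ii) holds with $H=H_{n-1}(C)$. It remains to find the torsion in this group.

Let $Y=\Delta^k/\partial\Delta^k$. As $A'$ is flat over $\mathbb Z$, the object $C$ is represented by the simplicial abelian group

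$$C_m=\big(A'^{\otimes(Y_m\setminus\ast)}\big)_J .$$

This has one summand for each function $J\to Y_m\setminus\ast$. The summand is $\mathbb Z$ when the function is injective and $\mathbb Q$ otherwise. Let $\Gamma\subset Y^{\wedge q}$ be the pointed subcomplex where two coordinates agree. We obtain an exact sequence

$$0\to C\to\widetilde C_*(Y^{\wedge q};\mathbb Q)\to C_*(Y^{\wedge q},\Gamma;\mathbb Q/\mathbb Z)\to0.$$

The realization of $Y^{\wedge q}$ is $S^{kq}$, and the complement of $\Gamma$ is the space $\mathrm{Conf}_q(\mathbb R^k)$ of ordered configurations. Since $kq-n=(k-1)(q-1)$, Poincaré–Lefschetz duality gives an exact sequence

$$\widetilde H_n(S^{kq};\mathbb Q)\longrightarrow H^{(k-1)(q-1)}\big(\mathrm{Conf}_q(\mathbb R^k);\mathbb Q/\mathbb Z\big)\longrightarrow H.$$

Suppose $k\ge2$. Then the first group is zero. The integral homology of the configuration space is free, and has rank $(q-1)!$ in degree $(k-1)(q-1)$ [Co]. So $H$ contains $\mathbb Q/\mathbb Z$.

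Suppose $k=1$. Then the first two groups are $\mathbb Q$ and $(\mathbb Q/\mathbb Z)^{q!}$. The second contains $(\mathbb Z/\ell)^2$ for every prime $\ell$, whereas the image of $\mathbb Q$ is locally cyclic. So $H$ again has an element of order $\ell$.

*The case $q=1$.* Now $k=n$. Let $\Lambda$ be the chain complex of $E_k(2)\simeq S^{k-1}$. Write $\Lambda\simeq\mathbb Z\oplus\mathbb Z[k-1]$ so that its augmentation $\varepsilon$ is the first projection.

An $E_k$-algebra $Y$ whose unit $\mathbb Z\to Y_\emptyset$ is invertible amounts to three objects $Y_0,Y_1,Y_{01}$ and an arbitrary morphism

$$\mu:\Lambda\otimes Y_0\otimes Y_1\to Y_{01}.$$

Indeed, both kinds of structure are monadic over $\mathcal D^3$, and for both the free object on $(V_0,V_1,V_{01})$ has components $(V_0,V_1,V_{01}\oplus(\Lambda\otimes V_0\otimes V_1))$. The forgetful functor from the first kind to the second preserves these free objects, and so is an equivalence.

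Define $A$ by

$$A_0=\mathrm{Hom}(\mathbb Q,\mathbb Q/\mathbb Z),\qquad A_1=\mathbb Z,\qquad A_{01}=(\mathbb Q/\mathbb Z)[k-1].$$

Take $\mu$ to be zero on the first summand of $\Lambda$ and to be $e[k-1]$ on the second, where $e:A_0\to\mathbb Q/\mathbb Z$ is evaluation at $1$. Since $A_0$ is rational, (i) holds.

The algebra $P_U\otimes A$ has components $(A_0\oplus U,\mathbb Z,A_{01}\oplus U)$. Its structure morphism is $\mu\oplus(\varepsilon\otimes 1_U)$, because multiplying $U$ by $A_1$ involves only multiplication by a unit in each of the two algebras. So a morphism $P_U\otimes A\to A$ under $A$ consists of $u:U\to A_0$, $v:U\to A_{01}$ and a homotopy

$$\mu\circ(1\otimes u)\simeq v\circ(\varepsilon\otimes 1).$$

On the first summand of $\Lambda$ this is a nullhomotopy of $v$, and on the second it is a nullhomotopy of $eu$. By (1), $K_A$ is the fibre of $e$. As $e$ is surjective, that fibre is $\mathrm{Hom}(\mathbb Q/\mathbb Z,\mathbb Q/\mathbb Z)$. Thus (ii) holds with $H=\mathbb Q/\mathbb Z$. **Q.E.D.**

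**Proof of Theorem 4.1** Let $\mathcal G_n\subset\mathcal G$ consist of the objects with homology in degrees $0,\dots,n-1$. With the truncated tensor product, it is a closed presentable symmetric monoidal $(n,1)$-category. Its limits and homs are the connective covers of those in $\mathcal G$, and its $E_k$-algebras form a full subcategory of those of $\mathcal G$.

Let $\mathcal M\subset\mathcal G_n$ consist of the $X$ such that all but finitely many primes act invertibly on $X_0$. Let $\mathcal L$ consist of those with $X_0$ rational. Both contain $I$. Both are closed under the tensor product, since before truncation

$$(X\otimes Y)_0=(X_0\otimes Y_\emptyset)\oplus(X_\emptyset\otimes Y_0).$$

The subcategory $\mathcal M$ is closed under finite limits. The subcategory $\mathcal L$ is presentable and closed under all limits and colimits, so it has internal homs. Take $A$ from Lemma 4.3. By (i), the algebra $A$ and the homs $[A^{\otimes p},A]$ of $\mathcal G_n$ with $p<q$ lie in $\mathcal L$. They therefore serve as homs in $\mathcal L$ and in $\mathcal M$.

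Suppose $A$ has a centre $Z$ in $\mathcal M$. Choose a prime $\ell$ acting invertibly on $Z_0$, and let $U=\mathbb Z_{(\ell)}$. Then $P_U$ lies in $\mathcal M$, and $P_U\otimes A$ needs no truncation because $U$ is flat. By (1) and (ii),

$$\pi_0\mathcal D(U,Z_0)\cong\mathrm{Hom}(\mathbb Z_{(\ell)}\otimes H,\mathbb Q/\mathbb Z),$$

compatibly with the endomorphism $\ell$ of $U$. This endomorphism acts bijectively on the left. It does not act surjectively on the right, since $\mathbb Z_{(\ell)}\otimes H$ has $\ell$-torsion and $\mathbb Q/\mathbb Z$ is an injective cogenerator. This contradiction proves (a).

If the centre of $A$ in $\mathcal G_n$ lay in $\mathcal L$, it would be a centre in $\mathcal M$. This proves (b). **Q.E.D.**

Finally, the truncation hypothesis in Theorem 3.4 cannot be omitted.

**Proposition 4.4** *There is a finitely complete closed symmetric monoidal ∞-category containing a commutative algebra that has no centre as an $E_k$-algebra for any $k\ge1$.*

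**Proof** Form $\mathcal G$ over $\mathbb Q$ instead of $\mathbb Z$, with $J$ empty; formula (1) and Lemma 4.2 are unchanged. Let $\mathcal M$ consist of the objects with finite-dimensional total homology. It is closed under finite limits, tensor products and homs. Put $A'=\mathbb Q[x]/(x^2)$ in weight $\emptyset$ and $A=A'\oplus\mathbb Q(0)$. By Lemma 4.2, $K_A$ is the linear dual of $\Sigma^kA'$.

Among augmented commutative algebras, $A'$ is the cofibre of $\mathbb Q[z]\to\mathbb Q[x]$, $z\mapsto x^2$. The $k$-fold suspension of this morphism is an endomorphism of $\mathrm{Sym}(\mathbb Q[k])$. It is null, as one sees by giving $x$ and $z$ auxiliary degrees $1$ and $2$. Hence

$$\Sigma^kA'\simeq\mathrm{Sym}(\mathbb Q[k]\oplus\mathbb Q[k+1]).$$

One generator has positive even degree, so $K_A$ has homology in infinitely many degrees. If $A$ had a centre $Z$ in $\mathcal M$, then (1) with $U=\mathbb Q[j]$ would give $H_j(Z_0)\cong H_j(K_A)$ for every integer $j$. This is impossible for an object of $\mathcal M$. **Q.E.D.**
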